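# Graded $K$-theory and a Tridiagonal Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose $A$ is a $\sigma$-unital graded $C^*$-algebra. We give a short proof of Trout's theorem that $KK(\mathbb C,A)$ is the group of graded homotopy classes of graded $*$-homomorphisms $C_0(\mathbb R)\to A\hat\otimes\mathcal K$. The Kasparov cycle attached to a homomorphism is an explicit bounded tridiagonal matrix on a fixed Hilbert module. As an application, we recover the equivalence of homotopy and stable operator homotopy for these cycles.

## 1. Introduction.

Suppose $A$ is a $\sigma$-unital $C^*$-algebra with a $\mathbb Z/2$-grading. Grade $C_0(\mathbb R)$ by parity of functions, and give the compact operators $\mathcal K$ their standard even grading. Trout [16, Theorems 4.3 and 4.7] showed that the graded homotopy classes of graded $*$-homomorphisms $\phi:C_0(\mathbb R)\to A\hat\otimes\mathcal K$ form an abelian group under direct sum, and that this group is isomorphic to $KK(\mathbb C,A)$. We prove this using only Kasparov's stabilization theorem and the continuous functional calculus of bounded self-adjoint operators.

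The difficulty is to pass from a homomorphism to an operator. In [16], $\phi$ is realized as the functional calculus of an unbounded regular operator on the submodule generated by the ranges of the $\phi(f)$, and the return trip uses the construction of Baaj and Julg [3]. That submodule varies with $\phi$ and need not be complemented. Replacing $\mathbb R$ by a bounded interval makes the operator bounded but does not remove this problem. Another proof combines Haag's graded Cuntz picture [9] (see also [13]) with an identification of the universal algebra $\chi\mathbb C$, as explained in [8, Section 3]. Related comparisons are due to Bunke, Joachim and Stolz [6] for spaces of unbounded operators, to Bourne, Kellendonk and Rennie [5] for van Daele's theory, and to Datta [7] for unital Real algebras.

After fixing notation in Section 2, we attach to $\phi$ in Section 3 a tridiagonal matrix $J_\phi$, built from the values of $\phi$ on three functions. Its square and its functional calculus can be computed exactly. In Section 4 these computations show that $\phi\mapsto J_\phi$ and the functional calculus induce mutually inverse maps. No unbounded operator, uncomplemented submodule or universal algebra enters the proof. Since $J_\phi$ is norm continuous in $\phi$, the same argument gives the result on operator homotopy in Section 5. There we also check that the isomorphism is the one in [16].

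The map from operators to homomorphisms is not new. It is a graded form of the exponential map of Atiyah and Singer [2], and its bounded version occurs in the proof of [16, Corollary 4.8]. With scalar entries, our matrix is the Rice–Mele Hamiltonian [14] on a half-line, along a fully dimerized pumping cycle [1, Chapter 4]. Switching between two pairings of an infinite sum is the Eilenberg swindle, which also underlies Kitaev's pump (see [11]). Our contribution is the use of this matrix, with operator entries, to invert the functional calculus.

## 2. Gradings and Hilbert modules.

General references for this section are [4, 12].

For a graded Hilbert $A$-module $\mathcal E$, let $\mathcal L(\mathcal E)$ and $\mathcal K(\mathcal E)$ be the graded $C^*$-algebras of adjointable and compact operators. The latter is the closed span of the operators $\theta_{\xi,\eta}=\xi\langle\eta,\cdot\,\rangle$. Exchanging the even and odd parts of $\mathcal E$ gives a module $\mathcal E^{\mathrm{op}}$. The identity map $\mathcal E\to\mathcal E^{\mathrm{op}}$ is odd, and $\mathcal L(\mathcal E^{\mathrm{op}})=\mathcal L(\mathcal E)$ as graded algebras.

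An *isometry* will always mean an adjointable map $V$ with $V^*V=1$, and we write $\operatorname{Ad}V(k)=VkV^*$. A *graded homotopy* is a path $\phi_t$ of graded $*$-homomorphisms such that each $t\mapsto\phi_t(f)$ is norm continuous. For a real function or a self-adjoint operator $c$, put $c_\pm=\max(\pm c,0)$, so that
$$c_+c_-=0,\qquad c_+^2+c_-^2=c^2.$$

**Example 2.1.** Grade $C[-1,1]$ by the reflection $\rho(f)(x)=f(-x)$, and consider the graded subalgebras
$$\mathcal S=\{f: f(-1)=f(1)=0\},\qquad \mathcal S^+=\{f: f(-1)=f(1)\}.$$
The odd homeomorphism $G(t)=t(1+t^2)^{-1/2}$ of $\mathbb R$ onto $(-1,1)$ gives a graded isomorphism $f\mapsto f\circ G$ of $\mathcal S$ onto $C_0(\mathbb R)$. We use it to identify the two algebras. By the Weierstrass theorem, the functions
$$p_n(x)=x^n(1-x^2),\qquad n\ge0,$$
span a dense subspace of $\mathcal S$.

Call $F\in\mathcal L(\mathcal E)$ *normalized* if it is an odd self-adjoint contraction and $1-F^2$ is compact.

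**Lemma 2.2.** *If $F$ is normalized, then $\phi_F(f)=f(F)$ defines a graded $*$-homomorphism $\phi_F:\mathcal S\to\mathcal K(\mathcal E)$.*

*Proof.* The operator $p_n(F)=F^n(1-F^2)$ is compact and has the parity of $p_n$. The claim follows by linearity and continuity. ∎

## 3. A Bounded Converse to the Functional Calculus.

Given a graded Hilbert $A$-module $\mathcal E$, form the direct sum
$$\mathcal E^\infty=\mathcal E\oplus\mathcal E^{\mathrm{op}}\oplus\mathcal E\oplus\mathcal E^{\mathrm{op}}\oplus\cdots.$$
With $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, define four self-adjoint scalar matrices on $\mathcal E^\infty$:
$$\begin{aligned}
X&=\sigma\oplus\sigma\oplus\cdots, & Z&=\operatorname{diag}(1,-1,1,-1,\dots),\\
Y&=0\oplus\sigma\oplus\sigma\oplus\cdots,\qquad & P&=\operatorname{diag}(1,0,0,0,\dots).
\end{aligned}$$
The initial zero block of $Y$ has size one. So $X$ pairs off all the summands, while $Y$ pairs off all but the first. The operators $X,Y$ are odd and anticommute with the even operator $Z$, and
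$$X^2=Z^2=1,\qquad Y^2=1-P,\qquad ZP=P,\qquad YP=0.$$
We let operators on $\mathcal E$ act diagonally on $\mathcal E^\infty$, without signs. They keep their parity and commute with $X,Y,Z,P$. If $k\in\mathcal K(\mathcal E)$, then $kP=k\oplus0$ is compact.

**Lemma 3.1.** *Let $s,c\in\mathcal L(\mathcal E)$ be commuting self-adjoint operators, with $s$ odd, $c$ even and $s^2+c^2=1$. Then*
$$J=J(s,c)=sZ+c_-X+c_+Y=
\begin{pmatrix}
s&c_-&&&\\
c_-&-s&c_+&&\\
&c_+&s&c_-&\\
&&c_-&-s&\ddots\\
&&&\ddots&\ddots
\end{pmatrix}$$
*is an odd self-adjoint contraction on $\mathcal E^\infty$, and*
$$J^n(1-J^2)=s^nc_+^2P\qquad(n\ge0).\tag{1}$$
*In particular, $J$ is normalized if $c_+\in\mathcal K(\mathcal E)$.*

*Proof.* Each of the three terms of $J$ is odd and self-adjoint. The first anticommutes with the other two. The product of those two, in either order, vanishes because $c_+c_-=0$. Hence
$$J^2=s^2+c_-^2+c_+^2(1-P)=1-c_+^2P\le1.$$
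Moreover $Jc_+^2P=sc_+^2P$, since $ZP=P$, $c_-c_+=0$ and $YP=0$. As $s$ commutes with $J$, equation (1) follows by induction. ∎

Now let $\phi:\mathcal S\to\mathcal K(\mathcal E)$ be any graded $*$-homomorphism, and let $\phi^+:\mathcal S^+\to\mathcal L(\mathcal E)$ be its unital extension. The functions $\sin\pi x$ and $\cos\pi x$ lie in $\mathcal S^+$, and their images satisfy the hypotheses of Lemma 3.1. Define
$$\begin{aligned}
J_\phi&=J\big(\phi^+(\sin\pi x),\,\phi^+(\cos\pi x)\big)\\
&=X+\phi(\sin\pi x)\,Z+\phi\big((\cos\pi x)_--1\big)\,X+\phi\big((\cos\pi x)_+\big)\,Y.
\end{aligned}\tag{2}$$
The second line shows that a graded homotopy $\phi_t$ gives a norm continuous path $J_{\phi_t}$, and that the zero homomorphism gives $X$. It also shows that $J_{\phi\oplus\psi}=J_\phi\oplus J_\psi$ after reordering summands.

Let $g:[-1,1]\to[-1,1]$ be the odd continuous function
$$g(x)=\begin{cases}\sin\pi x,&|x|\le\tfrac12,\\ \operatorname{sign}x,&|x|\ge\tfrac12.\end{cases}$$

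**Theorem 3.2.**

a.) *For every graded $*$-homomorphism $\phi:\mathcal S\to\mathcal K(\mathcal E)$, the operator $J_\phi$ is normalized, and*
$$f(J_\phi)=\phi(f\circ g)\oplus0\qquad\text{for all }f\in\mathcal S.$$

b.) *For every normalized $F\in\mathcal L(\mathcal E)$, a norm continuous path of normalized operators joins $J_{\phi_F}$ to $F\oplus R$, where $R$ is an odd self-adjoint unitary on $(1-P)\mathcal E^\infty$.*

*Proof.* a.) Since $(\cos\pi x)_+\in\mathcal S$, Lemma 3.1 shows that $J_\phi$ is normalized. We have
$$p_n\circ g=(\sin\pi x)^n(\cos\pi x)_+^2,$$
so for $f=p_n$ the asserted identity is (1). Both sides are linear and continuous in $f$, so it holds on all of $\mathcal S$.

b.) Consider the norm continuous path
$$J(\sin tF,\cos tF),\qquad \pi/2\le t\le\pi.$$
For these $t$ we have $\cos t\le0$, so the function $(\cos tx)_+$ belongs to $\mathcal S$. By Lemmas 2.2 and 3.1, the path consists of normalized operators. Its value at $t=\pi$ is $J_{\phi_F}$.

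At $t=\pi/2$ we have $\cos tF\ge0$, so the $X$ term vanishes. The operator then commutes with $P$ and has the form $\sin(\pi F/2)\oplus R$. Equation (1) with $n=0$ gives $R^2=1$. Finally, $\sin(\pi x/2)-x\in\mathcal S$, so $\sin(\pi F/2)-F$ is compact. The line segment from $\sin(\pi F/2)\oplus R$ to $F\oplus R$ therefore consists of normalized operators and completes the path. ∎

## 4. The Graded $K$-group.

**Standing Assumptions.** From now on the graded $C^*$-algebra $A$ is $\sigma$-unital, and all Hilbert modules are graded and countably generated.

The standard module is $\hat H_A=\ell^2\otimes(A\oplus A^{\mathrm{op}})$, with $\ell^2$ trivially graded. It is countably generated because $A$ is $\sigma$-unital. We make the usual identification $A\hat\otimes\mathcal K=\mathcal K(\hat H_A)$ [4, 14.7.1]. For $A[0,1]=C([0,1],A)$, this gives $\mathcal K(\hat H_{A[0,1]})=C([0,1],\mathcal K(\hat H_A))$.

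**Stabilization Theorem** (Kasparov [10]; see [4, 14.6.1]). *For every countably generated graded Hilbert $A$-module $\mathcal E$, there is an even unitary $\mathcal E\oplus\hat H_A\to\hat H_A$.*

In particular, there is an even isometry $\mathcal E\to\hat H_A$. The following standard lemma (compare [13, Section 4]) says that its choice does not matter.

**Lemma 4.1.** *If $V_0,V_1:\mathcal E\to\hat H_A$ are even isometries, then $\operatorname{Ad}V_0$ and $\operatorname{Ad}V_1$ are graded homotopic as maps $\mathcal K(\mathcal E)\to\mathcal K(\hat H_A)$.*

*Proof.* Since $\operatorname{Ad}V(\theta_{\xi,\eta})=\theta_{V\xi,V\eta}$, it suffices to join $V_0$ to $V_1$ by a strongly continuous path of even isometries. Identify $\ell^2$ with $L^2[0,1]$. For $0\le a<b\le1$, the affine change of variable gives an isometry of $L^2[0,1]$ onto its subspace $L^2[a,b]$. Tensoring with the identity gives an even isometry $W_{a,b}$ of $\hat H_A$, strongly continuous in $(a,b)$, with $W_{0,1}=1$.

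Thus $V_0$ is joined to $V_0'=W_{0,1/2}V_0$, and $V_1$ is joined to $V_1'=W_{1/2,1}V_1$. The ranges of $V_0'$ and $V_1'$ are orthogonal, so the isometries $(\cos t)V_0'+(\sin t)V_1'$, $0\le t\le\pi/2$, join them to each other. ∎

**Definition 4.2.** Let $K'(A)$ be the set of graded homotopy classes $[\![\phi]\!]$ of graded $*$-homomorphisms from $C_0(\mathbb R)=\mathcal S$ to $A\hat\otimes\mathcal K=\mathcal K(\hat H_A)$. Addition is direct sum, followed by conjugation with an even unitary $\hat H_A\oplus\hat H_A\to\hat H_A$.

Any graded $*$-homomorphism $\phi:\mathcal S\to\mathcal K(\mathcal E)$ determines a class $[\![\phi]\!]:=[\![\operatorname{Ad}V\circ\phi]\!]\in K'(A)$, where $V:\mathcal E\to\hat H_A$ is an even isometry. By Lemma 4.1 this class does not depend on $V$. Consequently it is invariant under even unitary equivalence, and
$$[\![\phi\oplus0]\!]=[\![\phi]\!],\qquad[\![\phi\oplus\psi]\!]=[\![\phi]\!]+[\![\psi]\!].\tag{3}$$

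**Definition 4.3.** A *cycle* over $A$ is a pair $(\mathcal E,T)$, where $T\in\mathcal L(\mathcal E)$ is odd and both $T-T^*$ and $T^2-1$ are compact. It is *degenerate* if both are zero. A cycle $(\mathcal E,T)$ over $A[0,1]$ has fibers
$$(\mathcal E_t,T_t)=(\mathcal E\hat\otimes_{\operatorname{ev}_t}A,\;T\hat\otimes1),$$
and is called a *homotopy* between its fibers at $0$ and $1$. The set $KK(\mathbb C,A)$ consists of the classes $[\mathcal E,T]$ of cycles under the equivalence relation generated by homotopy and even unitary equivalence.

A norm continuous path of cycles on a fixed module $\mathcal E$ is an *operator homotopy*. It defines a homotopy on the module $C([0,1],\mathcal E)$. We recall the following fact with its usual proof.

**Proposition 4.4** (Kasparov [10]). *Direct sum makes $KK(\mathbb C,A)$ an abelian group. Degenerate cycles represent zero, and $-[\mathcal E,T]=[\mathcal E^{\mathrm{op}},-T]$.*

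*Proof.* Direct sum respects homotopy, and up to unitary equivalence it is associative and commutative, with the zero module as identity. If $(\mathcal E,T)$ is degenerate, then $(C_0([0,1),\mathcal E),T)$ is a homotopy from it to zero. For any cycle, the path
$$\begin{pmatrix}T\cos t&\sin t\\ \sin t&-T\cos t\end{pmatrix},\qquad0\le t\le\pi/2,$$
on $\mathcal E\oplus\mathcal E^{\mathrm{op}}$ is an operator homotopy from $T\oplus(-T)$ to a degenerate cycle. ∎

The *normalization* of a cycle $(\mathcal E,T)$ is the odd self-adjoint contraction
$$F=\chi\big(\tfrac12(T+T^*)\big),\qquad\chi(x)=\max(-1,\min(x,1)).$$
Modulo compact operators, $T$ is a self-adjoint unitary and so is fixed by $\chi$. Hence $F-T$ is compact, $F$ is normalized, and the line segment from $T$ to $F$ is an operator homotopy. If $T$ is already normalized, then $F=T$.

**Theorem 4.5** (Trout [16]). *For every $\sigma$-unital graded $C^*$-algebra $A$, the set $K'(A)$ is an abelian group under direct sum. The maps*
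$$\begin{aligned}
\Phi&:KK(\mathbb C,A)\to K'(A),&\Phi[\mathcal E,T]&=[\![\phi_F]\!],\\
\Psi&:K'(A)\to KK(\mathbb C,A),\qquad&\Psi[\![\phi]\!]&=[\hat H_A^\infty,J_\phi],
\end{aligned}$$
*where $F$ is the normalization of $T$, are mutually inverse group isomorphisms.*

*Proof.* The map $\Psi$ is well defined, since $J_\phi$ is normalized and (2) turns graded homotopies into operator homotopies.

The class $[\![\phi_F]\!]$ is invariant under unitary equivalence of cycles. To see that it is homotopy invariant, let $(\mathcal E,T)$ be a cycle over $A[0,1]$ with normalization $F$, and choose an even isometry $V:\mathcal E\to\hat H_{A[0,1]}$. Then
$$\operatorname{Ad}V\circ\phi_F:\mathcal S\to C([0,1],\mathcal K(\hat H_A))$$
is a graded homotopy. Passing to the fiber at $t$ preserves products, adjoints and functional calculus. So the value of this homotopy at $t$ is $\operatorname{Ad}V_t\circ\phi_{F_t}$, where $V_t=V\hat\otimes1:\mathcal E_t\to\hat H_A$ is an even isometry and $F_t$ is the normalization of $T_t$. Thus $[\![\phi_{F_0}]\!]=[\![\phi_{F_1}]\!]$, and $\Phi$ is well defined.

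By Theorem 3.2a and (3),
$$\Phi\Psi[\![\phi]\!]=[\![f\mapsto\phi(f\circ g)]\!].$$
The functions $g_t(x)=(1-t)g(x)+tx$, $0\le t\le1$, are odd, map $[-1,1]$ to itself and fix $\pm1$. Hence $f\mapsto\phi(f\circ g_t)$ is a graded homotopy ending at $\phi$, and $\Phi\Psi=\operatorname{id}$.

For the other composite, take a cycle $(\mathcal E,T)$ with normalization $F$. Identify $\hat H_A$ with $\mathcal E\oplus\hat H_A$, so that $\Phi[\mathcal E,T]$ is represented by $\phi_F\oplus0$. By (2) and Theorem 3.2b, the operator
$$J_{\phi_F\oplus0}=J_{\phi_F}\oplus X$$
is operator homotopic to $F\oplus R\oplus X$. The last two summands are degenerate, so $\Psi\Phi[\mathcal E,T]=[\mathcal E,F]=[\mathcal E,T]$.

Finally, $\Phi$ is additive by (3). Being a bijection, it carries the abelian group structure of $KK(\mathbb C,A)$ to the direct sum operation on $K'(A)$. ∎

Let $u$ be the odd self-adjoint unitary on $\hat H_A$ which exchanges $A$ and $A^{\mathrm{op}}$, and recall that $\rho(f)(x)=f(-x)$.

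**Corollary 4.6.** *In $K'(A)$ we have $-[\![\phi]\!]=[\![\operatorname{Ad}u\circ\phi\circ\rho]\!]$.*

*Proof.* By Proposition 4.4 and Theorem 4.5, $-[\![\phi]\!]=\Phi[(\hat H_A^\infty)^{\mathrm{op}},-J_\phi]$. Theorem 3.2a gives $f(-J_\phi)=\phi(\rho(f)\circ g)\oplus0$. Deforming $g$ as above, we obtain the class of $\phi\circ\rho$ acting on $\hat H_A^{\mathrm{op}}$. Now conjugate by $u$, which is an even unitary from $\hat H_A^{\mathrm{op}}$ to $\hat H_A$. ∎

**Remark 4.7.** The arXiv version of [16, Theorem 4.3] states this formula without $\rho$. For trivially graded $A$ the two formulas agree, because the grading operator of $\hat H_A$ is an even unitary conjugating $\phi$ to $\phi\circ\rho$.

In general $\rho$ is needed. Take $A=C_0(0,1)\otimes\mathbb C_1$, where the first factor is trivially graded and the Clifford algebra $\mathbb C_1$ is generated by an odd self-adjoint unitary $\gamma$. Multiplication by $\gamma$ is an odd central unitary in $\mathcal L(\hat H_A)$. So $\operatorname{Ad}u=\operatorname{Ad}(u\gamma)$ with $u\gamma$ even, and $[\![\operatorname{Ad}u\circ\phi]\!]=[\![\phi]\!]$ for every $\phi$. But negation is not the identity on $KK(\mathbb C,A)\cong K_1(C_0(0,1))\cong\mathbb Z$.

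## 5. Operator Homotopies and Regular Operators.

We close with two consequences of the explicit formulas. The first is a special case of a theorem of Kasparov [10, Section 6], [15], whose general proof uses the machinery of the Kasparov product.

**Proposition 5.1.** *Two cycles have the same class in $KK(\mathbb C,A)$ if and only if they are connected by a finite chain of even unitary equivalences, operator homotopies, and additions or removals of degenerate cycles.*

*Proof.* These moves preserve the class. Conversely, the proof that $\Psi\Phi=\operatorname{id}$ used only these moves to connect a cycle $(\mathcal E,T)$ to $(\hat H_A^\infty,J_\phi)$, for a representative $\phi$ of $\Phi[\mathcal E,T]$. If two cycles have the same class, the resulting homomorphisms are graded homotopic. By (2), their matrices are operator homotopic. ∎

The second consequence describes $\Phi$ on the cycles that arise in index theory, for example from elliptic operators on closed manifolds.

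**Proposition 5.2.** *Let $D$ be an odd self-adjoint regular operator on $\mathcal E$ with compact resolvents. Then $\Phi[\mathcal E,G(D)]$ is the class of the homomorphism $C_0(\mathbb R)\to\mathcal K(\mathcal E)$, $h\mapsto h(D)$.*

*Proof.* The functional calculus of $D$ is a unital graded $*$-homomorphism $C_b(\mathbb R)\to\mathcal L(\mathcal E)$ [12, Chapter 10]. Since $1-G(D)^2=(1+D^2)^{-1}$ is compact, $G(D)$ is normalized. For $f\in\mathcal S$ we have $f(G(D))=(f\circ G)(D)$, and $f\mapsto f\circ G$ is the identification of Example 2.1. ∎

The map $KK(\mathbb C,A)\to K'(A)$ in [16] represents a class by a cycle of the form $(\hat H_A,G(D))$ and sends it to $h\mapsto h(D)$. By Proposition 5.2, that map is $\Phi$.
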